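\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{{\rm D}}
\newcommand{\HHH}{{\rm H}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\m}{\mathfrak m}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Sphere theorems in potential theory below the Kato exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An integral condition of Agostiniani and Mazzieri, in which the mean curvature is weighted by the power $\beta$ of the electric field, characterizes balls among all conductors in $\R^n$ when $\beta\geq(n-2)/(n-1)$. This is the exact range of the Kato inequality on which the known proofs rest. We show that the characterization, and the related monotonicity formula, hold in a strictly larger range depending only on $n$. We also show that they fail for $0<\beta<(n-2)/n$.
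\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $\Om\subset\R^n$, $n\geq3$, be a bounded domain with smooth boundary and connected exterior. We study the problem
\begin{equation}\label{pb}
\Delta u=0\ \text{ in }\R^n\setminus\overline\Om,\qquad u=1\ \text{ on }\pa\Om,\qquad u(x)\to0\ \text{ as }|x|\to\infty,
\end{equation}
under the overdetermining condition
\begin{equation}\label{cond}
\int_{\{u=c\}}|\D u|^\beta\left[\frac{\HHH}{n-1}-\frac{|\D u|}{(n-2)\,u}\right]\rmd\sigma\leq0 .
\end{equation}
Here $c\in(0,1]$ is a regular value and $\HHH$ is the mean curvature with respect to $\nu=-\D u/|\D u|$. For a ball the bracket vanishes identically. Agostiniani and Mazzieri \cite[Theorem 1.1]{AM15} proved that \eqref{cond} with $\beta=2$ forces $\Om$ to be a ball. In \cite{AM20} they extended this to all
\[
\beta\geq\beta_0:=\frac{n-2}{n-1}.
\]
As far as we know, this is the best range available. The same threshold occurs in the proof of Cederbaum and Miehe \cite{CeMi}, and in the Riemannian formulas of \cite{CoMi,AFM}. All these works integrate the refined Kato inequality, which goes back to \cite{SW} and gives the right sign exactly when $\beta\geq\beta_0$. We prove that the sphere theorem nevertheless survives below $\beta_0$.

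For $\beta<\beta_0$, the left-hand side of \eqref{cond} is the integral of a Kato term, which vanishes on every radial harmonic function, minus a small multiple of a Hessian term. The second cannot simply be absorbed by the first, because near a tiny piece of the conductor $u$ may be almost radial over arbitrarily many scales. Our argument has two steps. In Section \ref{sec:weight} we insert as a weight a small negative power of the Hessian, which reverses the sign of the contribution of such regions. The idea of using these weights, and the estimate of the resulting commutator by Lipschitz truncation, come from the work of Iwaniec and Sbordone \cite{IS} and of Lewis \cite{Le} on very weak solutions. In Section \ref{sec:blow} we blow up a hypothetical sequence of counterexamples. Near most points the limit is radial. The radial limits with the wrong sign are excluded because $u$ is positive and superharmonic in the whole of $\R^n$, and on the others the commutator is negligible. Rescalings at typical points also appear in the recent work of Badger and Jain \cite{BJ} on a different problem involving $\beta_0$, namely Bishop's proposed bound $n-1+\beta_0$ for the dimension of harmonic measure.

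Our main result is the following.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there is $\ep_n>0$ with the following property. Let $u$ solve \eqref{pb}, and suppose that \eqref{cond} holds for some regular value $c\in(0,1]$ and some
\[
\beta>\frac{n-2}{n-1}-\ep_n .
\]
Then $\Om$ is a ball and $u$ is rotationally symmetric.
\end{theorem}

The number $\ep_n$ does not depend on $\Om$, and no assumption is made on the geometry of $\Om$ or on the critical points of $u$. The monotonicity formula of \cite{AM20} and its $L^p$ consequences extend to the same range. We normalize the capacity so that it equals $1$ for the unit ball.

\begin{corollary}\label{cor}
Let $\beta>\beta_0-\ep_n$ and $p=\beta+1$. Unless $\Om$ is a ball, the function $c\mapsto c^{-\beta/\beta_0}\int_{\{u=c\}}|\D u|^{p}\,\rmd\sigma$ is strictly increasing on $(0,1]$, and
\[
|\mathbb S^{n-1}|\,{\rm Cap}(\Om)^{\frac{n-1-p}{n-2}}
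<\int_{\pa\Om}\Big(\frac{|\D u|}{n-2}\Big)^p\rmd\sigma
<\int_{\pa\Om}\Big(\frac{\HHH_+}{n-1}\Big)^p\rmd\sigma .
\]
\end{corollary}

The next result shows that the exponent cannot be lowered much further.

\begin{theorem}\label{thm:ex}
For every $0\leq\beta<(n-2)/n$ there is a smooth domain $\Om$, diffeomorphic to a ball, for which the integral in \eqref{cond} with $c=1$ is strictly negative.
\end{theorem}

Thus the threshold $\beta_*(n)$ above which the sphere theorem always holds satisfies
\[
\frac{n-2}{n}\leq\beta_*(n)<\frac{n-2}{n-1}.
\]
In $\R^3$ this reads $1/3\leq\beta_*<1/2$. We have not determined $\beta_*(n)$. Our $\ep_n$ comes from a compactness argument and is not explicit, and we leave open whether $\beta_*(n)=(n-2)/n$.

\section{A reformulation of the problem}\label{sec:ref}

In Sections \ref{sec:ref}--\ref{sec:blow} we allow $\Om$ to be disconnected, but its exterior is still connected. We set $u=1$ in $\Om$, so that $u$ is positive and superharmonic in $\R^n$. We fix
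\[
\beta=\beta_0-\ep,\qquad 0<\ep\leq1/40,\qquad a=4\ep,
\]
and study
\[
\mathscr D_\beta(\Om)=\int_{\pa\Om}|\D u|^\beta\big(\HHH-|\D u|/\beta_0\big)\,\rmd\sigma .
\]
Constants $C$, and those implicit in $\simeq$, depend only on $n$ unless stated otherwise. The centred maximal operator is denoted by $M$.

On the set $N=\{u<1,\ \D u\neq0\}$ define
\begin{gather*}
P=|\D u|\,u^{-1/\beta_0},\qquad W=P^{\beta_0},\qquad \xi=\frac{1-u}u,\qquad \ell=\frac{\xi}{|\D\xi|}=\frac{u(1-u)}{|\D u|},\\
E=u\,\D^2u-\frac n{n-2}\,\D u\otimes\D u+\frac{|\D u|^2}{n-2}\,I .
\end{gather*}
In the conformal metric $g=u^{2/(n-2)}g_{\R^n}$ of \cite{AM15}, one has $P=|\nabla\log u|_g$ and $E=u^2\nabla^2\log u$. Direct differentiation gives $\operatorname{tr}E=0$, $\dv E=0$ and $\D\log P=-E\nu/(u|\D u|)$. We split off the radial part of $E$ by writing
\[
E=\gamma\,|\D u|^{\frac n{n-1}}(n\,\nu\otimes\nu-I)+S,\qquad S(\nu,\nu)=0 .
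\]
Expanding in a frame containing $\nu$, we obtain the refined Kato inequality in the form
\[
\mathsf K:=|E|^2-\tfrac n{n-1}|E\nu|^2\geq\tfrac14|S|^2 .
\]
Let $b=uP^\beta\D u/|\D u|^2$ and $X=Eb=u^2P^\beta\,\D\log P$. Since
\[
\D b=\frac{uP^\beta}{|\D u|^2}\Big[\D^2u-\frac n{n-2}\frac{\D u\otimes\D u}u+(\beta-2)\,\D u\otimes\D\log P\Big],
\]
we recover the identity of \cite{CoMi,AM20}:
\begin{equation}\label{div}
\dv X=E:\D b=\frac{P^\beta}{|\D u|^2}\big(\mathsf K-\ep|E\nu|^2\big),\qquad \mathscr D_\beta(\Om)=-\int_{\pa\Om}X\cdot\nu\,\rmd\sigma .
\end{equation}
At infinity $u$ is asymptotic to a multiple of $|x|^{2-n}$, together with its derivatives. Hence $P$ has a positive limit, $E=o(|\D u|^2)$, and the flux of $X$ through large spheres tends to zero.

We measure the size of $E$ by
\[
y=\frac{|E|}{|\D u|^{n/(n-1)}},\qquad \tau=\frac{(1-u)|E|}{|\D u|^2}=\frac{y\,\xi}W,
\]
and we set $\rho=\ell/(1+\tau)$. On a radial harmonic function, $S=0$ and $\gamma,y$ are constant. Note that $\tau\to0$ at $\pa\Om$ and at infinity. Finally, define $f,f_0\geq0$ by
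\begin{equation}\label{f}
f^2=\frac{P^\beta|E|^2}{|\D u|^2(1+\tau)^a}=\frac{P^\beta|\D u|^{\frac2{n-1}}y^2}{(1+\tau)^a},\qquad f_0^2=\frac{P^\beta|S|^2}{|\D u|^2(1+\tau)^a}
\end{equation}
on $N$, and by $0$ elsewhere. Let $\m$ be the measure $f^2\rmd x$ and let $|\m|$ be its total mass.

\begin{lemma}\label{lem:fin}
We have $|\m|<\infty$. If $|\m|=0$, then $\Om$ is a ball.
\end{lemma}

\begin{proof}
Integrability at infinity follows from the asymptotics. Near a critical point of $u$, with constants depending on $u$,
\[
f^2\leq C|\D u|^{\beta-2+2a}|E|^{2-a}\leq C+C\big(|\D u|^{\beta_1-2}|\D^2u|^2\big)^{1-a/2},\qquad\beta_1=\frac{\beta+a}{1-a/2}>\beta_0 .
\]
The Kato inequality gives $(|\D u|^2+\delta)^{\beta_1/2-1}|\D^2u|^2\leq C\Delta(|\D u|^2+\delta)^{\beta_1/2}$. Testing with a cutoff and letting $\delta\to0$ proves local integrability.

If $E\equiv0$, the Hessian of $u^{-2/(n-2)}$ is everywhere a multiple of $I$. This function is then a quadratic polynomial with spherical level sets, and $\Om$ is a ball.
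\end{proof}

\section{Some consequences of the divergence structure}\label{sec:weight}

For $s,t>0$ consider the compact subsets of $N$
\[
\Sigma_{s,t}=\{W/s,\ \xi/t\in[1/2,2]\},\qquad \Sigma'_{s,t}=\{W/s,\ \xi/t\in[1/4,4]\}.
\]
On $\Sigma'_{s,t}$ the functions $u$, $1-u$, $|\D u|$, $P$, $\ell$ are comparable to the values $u_0$, $1-u_0$, $g_0$, $P_0$, $\ell_0$ that correspond to $W=s$, $\xi=t$. Let $\lambda=yt/s$ on $\Sigma'_{s,t}$ and $\lambda=0$ elsewhere. Then $\tau/16\leq\lambda\leq16\tau$ on $\Sigma'_{s,t}$.

Fix $0\leq\chi\in C_c^\infty((1/2,2))$ with $\int\chi(s)\,\rmd s/s=1$, and $\tilde\chi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$. Put $\chi_{s,t}=\chi(W/s)\chi(\xi/t)$, $e_0=g_0^2/(1-u_0)$, $b_0=P_0^\beta/(1-u_0)$, and
\[
\phi=\frac{\chi_{s,t}\,b}{b_0},\qquad T_{ij}=\frac{\pa_iZ_j-\delta_{ij}\dv Z}{e_0},\qquad\text{where }Z=\tilde\chi(W/s)\,\tilde\chi(\xi/t)\,u\,\D u .
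\]
Then $\int T:\D\psi=\int T_{ij}\pa_j\psi_i=0$ for every compactly supported Lipschitz field $\psi$ on $\R^n$. The quantities $|\D\log W|$, $|\D\log\xi|$ and $|\D^2u|/|\D u|$ are at most $C(1+\tau)/\ell$. Therefore
\begin{equation}\label{T}
|T|+|\D\phi|\leq C(1+\lambda)\ \text{ in }\R^n,\qquad |T-E/e_0|\leq C\ \text{ in }\Sigma_{s,t}.
\end{equation}
Moreover, $e_0b_0\tau^{2-a}\simeq f^2$ on $\Sigma'_{s,t}\cap\{\tau>1\}$. Fix $A_0=A_0(n)\geq16$ so large that $|\D\phi|>A_0/4$ implies $\tau>1$. Our weight and the associated commutator are
\begin{gather*}
F(\lambda)=\min\{1,(\lambda/A_0)^{-a}\},\\
\mathcal E_{s,t}=\int(F(\lambda)-1)\dv(\chi_{s,t}X)\,\rmd x,\qquad\mathcal E=\iint|\mathcal E_{s,t}|\,\frac{\rmd s\,\rmd t}{st}.
\end{gather*}

\begin{lemma}\label{lem:id}
We have
\[
\mathscr D_\beta(\Om)\geq C^{-1}\big(\|f_0\|_2^2+a|\m|\big)-Ca\,\m(\{\tau\leq4A_0\})-\mathcal E .
\]
\end{lemma}

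\begin{proof}
Let $\bar F(\tau)=\iint F(\tau s/t)\chi(s)\chi(t)\frac{\rmd s\,\rmd t}{st}$. Then $\bar F\simeq(1+\tau)^{-a}$ and $0\leq-\tau\bar F'\leq a\bar F$. Moreover $\bar F'=0$ for $\tau\leq A_0/4$, and $-\tau\bar F'=a\bar F$ for $\tau\geq4A_0$. We have $\iint F(yt/s)\chi_{s,t}\frac{\rmd s\,\rmd t}{st}=\bar F(y\xi/W)$. Differentiating this in $W$ and $\xi$, with $y$ frozen, gives
\[
Q:=\iint F(\lambda)\dv(\chi_{s,t}X)\,\frac{\rmd s\,\rmd t}{st}=\bar F(\tau)\dv X+\tau\bar F'(\tau)\,X\cdot\D\log(\xi/W).
\]
Also,
\[
X\cdot\D\log W=\beta_0\frac{P^\beta|E\nu|^2}{|\D u|^2},\qquad|X|\,|\D\log W|\leq\frac{P^\beta|E|^2}{|\D u|^2},\qquad|X|\,|\D\log\xi|\leq\frac{P^\beta|E|^2}{\tau|\D u|^2}.
\]
Let $Q_{s_0}$ be the same integral as $Q$, restricted to $s>s_0$. It equals $Q$ where $W\geq2s_0$. It satisfies $|Q_{s_0}|\leq Cf^2$, because for $\tau\leq1$ we have $F(\lambda)=1$ and the term containing $\D\xi$ integrates to zero in $t$. For small $s_0$, the function $\int_{s_0}^\infty\chi(W/s)\,\rmd s/s$ vanishes near the critical set, and equals $1$ near $\pa\Om$ and near infinity. Hence \eqref{div} and the Divergence Theorem yield
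\[
\iint_{s>s_0}\mathcal E_{s,t}\,\frac{\rmd s\,\rmd t}{st}=\int Q_{s_0}-\mathscr D_\beta(\Om).
\]
Letting $s_0\to0$, we get $\mathscr D_\beta(\Om)\geq\int Q-\mathcal E$.

Where $\tau\leq4A_0$ we have $Q\geq C^{-1}f_0^2-Caf^2$. Where $\tau>4A_0$, since $a\beta_0\geq2\ep$,
\[
Q\geq\frac{\bar FP^\beta}{|\D u|^2}\Big(\mathsf K+\ep|E\nu|^2-\frac a\tau|E|^2\Big)\geq\frac{\bar FP^\beta}{2|\D u|^2}\big(\mathsf K+\ep|E|^2\big).\qedhere
\]
\end{proof}

To estimate $\mathcal E_{s,t}$, we set, for $\psi\in C_c^\infty(\R^n,\R^n)$,
\begin{gather*}
\mathcal L(\psi)=\int(F(\lambda)-1)\,T:\D\psi,\qquad I(\psi)=\int_{\{|\D\psi|>A_0/2\}}|\D\psi|^{2-a},\\
J=\int_{\{\lambda>A_0\}}\lambda^{2-a},\qquad J'=\int_{\{\lambda>A_0\}}\lambda^{3/2}.
\end{gather*}
By \eqref{T} and the bound $1-F(\lambda)\leq a\log\lambda$ for $\lambda>A_0$,
\begin{equation}\label{EL}
|\mathcal E_{s,t}|\leq e_0b_0\big(|\mathcal L(\phi)|+CaJ'\big).
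\end{equation}
Furthermore, Fubini's theorem gives
\begin{equation}\label{fub}
\iint e_0b_0\big(J+I(\phi)\big)\frac{\rmd s\,\rmd t}{st}\leq C|\m|,\qquad\iint e_0b_0J'\,\frac{\rmd s\,\rmd t}{st}\leq C\int\frac{\rmd\m}{(1+\tau)^{1/4}} .
\end{equation}

\begin{lemma}\label{lem:trunc}
For $0<\eta\leq1$ we have $|\mathcal L(\psi)|\leq Ca\big(\eta J+J'+\eta^{-3}I(\psi)\big)$. In particular, $\mathcal E\leq Ca|\m|$.
\end{lemma}

\begin{proof}
Let $m=M|\D\psi|$. For each $r>0$ there is a $Cr$-Lipschitz field $\psi^r$ that equals $\psi$ on $\{m\leq r\}$ (Lipschitz truncation, see \cite{AF}). It has compact support, so
\[
\Big|\int_{\{m>r\}}T:\D\psi\Big|=\Big|\int_{\{m>r\}}T:\D\psi^r\Big|\leq Cr\int_{\{m>r\}}(1+\lambda).
\]
Integrating against $|F'(r)|\,\rmd r$, we obtain
\[
\Big|\int(F(m)-1)\,T:\D\psi\Big|\leq Ca\int_{\{m>A_0\}}m^{1-a}(1+\lambda).
\]
Let $m_-\leq m_+$ be the numbers $\max\{m,A_0\}$ and $\max\{\lambda,A_0\}$ in increasing order. Then $|F(\lambda)-F(m)|\leq Ca\,m_-^{-a}\log(m_+/m_-)$ and $|T:\D\psi|\leq Cm_-m_+$. Altogether,
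\[
|\mathcal L(\psi)|\leq Ca\int_{\{m_+>A_0\}}m_-^{1/2}m_+^{3/2-a}.
\]
Where $m\leq A_0<\lambda$, the integrand is at most $C\lambda^{3/2}$. Where $m>A_0$, it is at most $\eta\lambda^{2-a}1_{\{\lambda>A_0\}}+\eta^{-3}m^{2-a}$. The maximal theorem gives $\int_{\{m>A_0\}}m^{2-a}\leq CI(\psi)$, which proves the first assertion. The second follows from \eqref{EL} and \eqref{fub}.
\end{proof}

\section{Blow-up and radial models}\label{sec:blow}

Throughout this section we suppose that there are $\ep_k\downarrow0$ and sets $\Om_k$, none of them a ball, with $\mathscr D_{\beta_0-\ep_k}(\Om_k)\leq0$. We omit the index $k$, and $o(1)$ refers to $k\to\infty$. By Lemmata \ref{lem:fin}, \ref{lem:id} and \ref{lem:trunc},
\[
0<|\m|<\infty,\qquad\|f_0\|_2^2\leq Ca|\m| .
\]
Given $\Lambda\geq1$, call $x$ \emph{regular} if $f(x)>0$ and
\[
M(f^{3/2})(x)\leq\Lambda f(x)^{3/2},\qquad M(f_0^{3/2})(x)\leq a^{1/2}f(x)^{3/2}.
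\]
By the maximal theorem in $L^{4/3}$, the other points have $\m$-measure at most $C(\Lambda^{-4/3}+a^{1/3})|\m|$. At a regular point, $|S|\leq a^{1/3}|E|$.

Let $x$ be regular, let $0<\varrho\leq\rho(x)$, and rotate so that $\nu(x)$ is a fixed unit vector $e$. Put
\[
U(z)=\frac{u(x+\varrho z)-u(x)}{\varrho|\D u(x)|},\qquad Y=-|\D U|^{-\frac n{n-1}}\D U,\qquad j=(U,Y).
\]
Let $\hat E,\hat S,\hat\gamma,\hat f,\hat\xi,\hat P$ be the functions $E,S,\gamma,f,\xi,P$ at $x+\varrho z$, divided by $|E(x)|,|E(x)|,y(x),f(x),\xi(x),P(x)$ respectively. The positive numbers
\[
\alpha=\frac{\varrho|\D u|}u(x),\qquad\alpha'=\frac{\varrho|\D u|}{1-u}(x),\qquad\kappa=\frac{\varrho\tau}\ell(x)
\]
have sum $\varrho/\rho(x)\leq1$, and $\tau(x)=\kappa/(\alpha+\alpha')$. Also $u/u(x)=1+\alpha U$ and $(1-u)/(1-u(x))=1-\alpha'U$. Differentiating $Y$ and using the definition of $E$, we find
\begin{equation}\label{sys}
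\D U=-|Y|^{-n}Y,\qquad\D Y=hI+\kappa\,L(j)\hat S,\qquad(1+\alpha U)\,h=\kappa\hat\gamma+\frac{\alpha}{n-2}|Y|^{2-n}.
\end{equation}
Here the last equation defines $h$, and $L(j)$ is a linear map depending smoothly on $j$ and $\alpha$.

On a set $\mathcal O$ where $u$, $1-u$, $|\D u|$ stay within a fixed factor of their values at $x$, we have $|\hat E|\leq C\hat f(1+|\hat E|)^{a/2}$, and likewise for $\hat S$ and $f_0/f(x)$. Regularity and H\"older's inequality therefore give
\begin{equation}\label{max}
M\big(|\hat E|^{4/3}1_{\mathcal O}\big)(0)\leq C\Lambda,\qquad M\big(|\hat S|^{5/4}1_{\mathcal O}\big)(0)=o(1),
\end{equation}
with $C$ depending on that factor.

The solutions of \eqref{sys} with $\hat S=0$, constant $h=\mu$ and $j(0)=(0,e)$ are the \emph{models} $j_\mu=(U_\mu,Y_\mu)$, where
\[
Y_\mu=e+\mu z,\qquad U_\mu=\frac{|e+\mu z|^{2-n}-1}{(n-2)\mu},\qquad U_0=-e\cdot z .
\]
Along a subsequence, $\alpha,\alpha',\kappa$ have limits $\alpha_\infty,\alpha'_\infty,\kappa_\infty$. We then set
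\[
\mathcal J=\{(U,Y):1+\alpha_\infty U>0,\ 1-\alpha'_\infty U>0,\ Y\neq0\},\qquad\mathcal V_\mu=\{z:j_\mu([0,z])\subset\mathcal J\},
\]
where $[0,z]$ is the segment. Outside the rescaled $N$, we regard $j$ as the point at infinity of $\mathcal J$. If $\mathcal C\subset\mathcal J$ is compact and $k$ is large, \eqref{max} applies to $\mathcal O=\{j\in\mathcal C\}$. The set $\mathcal C_0=\{|U|\leq1/2,\ |Y-e|\leq1/2\}$ always lies in $\mathcal J$.

\begin{lemma}\label{lem:comp}
For any regular points $x_k$ and scales $\varrho_k\leq\rho(x_k)$, there are a subsequence and constants $\mu,\gamma_\infty$ with
\[
|\mu|\leq C\Lambda^{3/4},\qquad\mu=\kappa_\infty\gamma_\infty+\frac{\alpha_\infty}{n-2},
\]
such that $j\to j_\mu$, $\hat\gamma\to\gamma_\infty$ and $\hat S\to0$ locally in measure on $\mathcal V_\mu$.
\end{lemma}

\begin{proof}
Constants in Steps 1--3 may depend on $\Lambda$ and on the compact sets and cutoffs involved. We use the elementary bound
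\begin{equation}\label{ray}
\int_{\mathbb S^{n-1}}\int_0^Rg(r\theta)\,\rmd r\,\rmd\theta\leq CR\,Mg(0),\qquad g\geq0 .
\end{equation}

\emph{Step 1: the case $\kappa_\infty=0$.} Put $\mu=\alpha_\infty/(n-2)$ and $j^*=j_{\alpha/(n-2)}$. Along each ray, \eqref{sys} is an ordinary differential system for $j$ with a forcing term $O(\kappa|\hat E|)$, and $j^*$ solves the unforced system. Fix a ball $B\Subset\mathcal V_\mu$ and a small $\delta>0$, and let
\[
\mathcal B=\{z\in B:|j-j^*|\geq\delta\}.
\]
By Gronwall's lemma, a ray meeting $\mathcal B$ satisfies $\kappa\int_0^R|\hat E|1_{\{j\in\mathcal C\}}\rmd r\geq C^{-1}$, for a fixed $R$ and a fixed compact $\mathcal C\subset\mathcal J$. By \eqref{max}, \eqref{ray} and Chebyshev's inequality, $|\mathcal B|\leq C\kappa^{4/3}$.

\emph{Step 2: the case $\kappa_\infty>0$.} For $\Phi\in C_c^\infty(\mathcal J)$ the functions $\Phi(j)$ are smooth on $\R^n$, and they are bounded in $W^{1,4/3}_{\rm loc}$ by \eqref{sys} and \eqref{max}. By Rellich's theorem and a diagonal argument, $j$ converges a.e.\ to a map $j_\infty=(U_\infty,Y_\infty)$ with values in the one-point compactification of $\mathcal J$. We may also assume that $h\,\Phi(j)\rightharpoonup h_\infty\Phi(j_\infty)$ for a measurable $h_\infty$ and all $\Phi$. Since $\hat S\to0$, the chain rule holds for $\Phi(j_\infty)$ with
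\[
\D U_\infty=-|Y_\infty|^{-n}Y_\infty,\qquad\D Y_\infty=h_\infty I .
\]
The bound on $M(|\D\Phi(j)|^{4/3})(0)$ passes to the limit. So does its consequence $\int_{B_r}|\Phi(j)-\Phi(0,e)|\leq Cr^{n+1}$. In view of \eqref{ray}, on a.e.\ ray the functions $\Phi(j_\infty)$ are absolutely continuous up to the origin, and $j_\infty$ starts from $(0,e)$.

Let $r(\theta)>0$ be the first time at which $j_\infty(r\theta)$ leaves $\mathcal J$, and let $\mathcal V=\{r\theta:r<r(\theta)\}$. Integration along rays gives $Y_\infty=e+\varphi z$ on $\mathcal V$, for a scalar function $\varphi$. Taking approximate differentials, we get
\[
h_\infty I=\varphi I+z\otimes\D\varphi\qquad\text{a.e.\ in }\mathcal V.
\]
The last matrix has rank at most one, so $h_\infty=\varphi$. Thus $\pa_r(r\varphi)=\varphi$, and $\varphi$ depends only on $\theta$.

Choose a vector-valued $\Phi$ with $\Phi(U,Y)=Y$ on $\mathcal C_0$. The maps $(\Phi(j_\infty(rz))-e)/r$ are bounded in $W^{1,4/3}(B_1)$. As $r\to0$ they converge in measure to $\varphi z$, and their gradients converge in measure to $\varphi I$. Hence $\D(\varphi z)=\varphi I$ in distributions, and equality of mixed derivatives shows that $\varphi$ is a constant $\mu$. Estimate \eqref{max} with $\mathcal C_0$ gives $|\mu|\leq C(n)\Lambda^{3/4}$.

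It follows that $j_\infty=j_\mu$ on $\mathcal V$. By continuity along rays, $r(\theta)$ is the exit time of $j_\mu$. So $\mathcal V=\mathcal V_\mu$ up to a null set. With $j^*=j_\mu$ and $\mathcal B$ as in Step 1, we have $|\mathcal B|\to0$.

\emph{Step 3: second derivatives.} In both cases, let
\[
\tilde j=(\tilde U,\tilde Y)=j^*+\zeta(j-j^*)\,(j-j^*)\qquad\text{on }B,
\]
where $\zeta$ is a cutoff equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$. Then $\tilde j=j$ off $\mathcal B$. By \eqref{max} and H\"older's inequality,
\[
\|1+|\D\tilde j|\|_{L^{5/4}(\mathcal B)}\leq C|\mathcal B|^{4/5}+C\kappa|\mathcal B|^{1/20}=o(\kappa).
\]
Therefore $\D\tilde Y=h1_{B\setminus\mathcal B}\,I+\mathsf R$, with $\|\mathsf R\|_{L^{5/4}(B)}=o(\kappa)$. Equality of mixed derivatives gives
\[
(n-1)\,\pa_i(h1_{B\setminus\mathcal B})=\pa_l\mathsf R_{li}-\pa_i\operatorname{tr}\mathsf R .
\]
Ne\v cas' inequality \cite{Ne} states that $\inf_{\bar g\in\R}\|g-\bar g\|_{L^q(B)}\leq C\|\D g\|_{W^{-1,q}(B)}$ for $1<q<\infty$. It provides constants $\bar h$ with $\|\D\tilde Y-\bar hI\|_{L^{5/4}(B)}=o(\kappa)$. Necessarily $\bar h\to\mu$.

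The function $\Psi=(1+\alpha\tilde U)\bar h-\frac\alpha{n-2}|\tilde Y|^{2-n}$ satisfies, off $\mathcal B$,
\[
\D\Psi=\alpha|Y|^{-n}(\D Y-\bar hI)^{\sf T}Y,\qquad\kappa\hat\gamma=\Psi+(1+\alpha U)(h-\bar h).
\]
So $\|\D\Psi\|_{L^{5/4}(B)}=o(\kappa)$. By Poincar\'e's inequality, $\hat\gamma$ differs from a constant by $o(1)$ in measure on $B$. These constants are bounded by \eqref{max}. As $\mathcal V_\mu$ is connected, their limit $\gamma_\infty$ along a subsequence is the same for all $B$. Finally $\Psi\to\mu-\alpha_\infty/(n-2)$, which gives the formula for $\mu$.
\end{proof}

We next show that, at most points, the model can be read off from the derivatives of $u$ at the point itself.

\begin{proposition}\label{prop:good}
For each $\Lambda$ there are sets $G=G_k$ of regular points with
\[
\m(\R^n\setminus G)\leq\big(C\Lambda^{-4/3}+o(1)\big)|\m|,
\]
such that, whenever $x_k\in G_k$ and $\varrho_k=\rho(x_k)$ in Lemma \ref{lem:comp}, we have $\gamma_\infty=\lim\hat\gamma(0)=\pm(n(n-1))^{-1/2}$.
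\end{proposition}

\begin{proof}
Fix $r_0=r_0(n,\Lambda)$ so that $j_\mu(B_{2r_0})\subset\mathcal C_0$ for all $\mu$ allowed in Lemma \ref{lem:comp}. Let $0<\delta\ll\delta_1\ll1$. By that lemma, the following holds for large $k$. For every regular $x$ and $\varrho\leq\rho(x)$ there is a number $\gamma_{x,\varrho}$ such that
\begin{equation}\label{frac}
|\gamma-\gamma_{x,\varrho}|\leq\delta|\gamma(x)|\ \text{ and }\ j\in\mathcal C_0\quad\text{on a fraction $1-\delta$ of }B(x,r_0\varrho).
\end{equation}
Call a regular point $x$ \emph{exceptional} if $|\gamma-\gamma(x)|>\delta_1|\gamma(x)|$ on more than half of $B(x,r_0\rho(x))$. For such $x$, the ratio $|\gamma_{x,\varrho}-\gamma(x)|/|\gamma(x)|$ is at least $\delta_1-\delta$ at $\varrho=\rho(x)$. It is at most $2\delta$ for small $\varrho$, by continuity of $\gamma$. It changes by at most $2\delta$ when $\varrho$ is halved. Choose $\varrho_x$ for which it lies in $[\delta_1/3,\delta_1/2]$.

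Divide the exceptional points into classes by a geometric grid, so that on each class $\gamma$ varies by a factor at most $1+\delta_1/10$, and $W,\xi$ by a factor at most $2$. The \emph{enlarged class} consists of all points where $|\gamma|,W,\xi$ are within a suitable factor $C$ of these values. By \eqref{frac}, the class of $x$ occupies a fraction at most $\delta$ of $B(x,r_0\varrho_x)$, while the enlarged class occupies at least half of it. We have $f\simeq f(x)$ on the class and $f\geq f(x)/C$ on the enlarged class. By Besicovitch's covering theorem, the $\m$-measure of a class is at most $C\delta$ times that of its enlargement. The enlargements overlap at most $C/\delta_1$ times.

Since $\delta$ is arbitrary, the exceptional points have measure $o(|\m|)$. This remains true if $\delta_1=\delta_{1,k}$ tends to zero slowly enough. Let $G$ be the set of regular points that are not exceptional. The value of $\lim\hat\gamma(0)$ follows from $|S(x)|\leq a^{1/3}|E(x)|$.
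\end{proof}

From now on $\varrho=\rho(x)$, so that $\alpha+\alpha'+\kappa=1$. We say that $w=x+\rho(x)z$ \emph{$\delta$-matches} $x\in G$ if
\[
|j(z)-j_{h(0)}(z)|+|\hat\gamma(z)-\hat\gamma(0)|+|\hat S(z)|\leq\delta .
\]
For $x_k\in G_k$, the non-matching points in a compact subset of $\mathcal V_\mu$ have measure tending to zero. We shall use this uniformly in $x$, by the usual argument by contradiction.

The next lemma excludes the models with the wrong sign.

\begin{lemma}\label{lem:sign}
Let $0<\delta<A$. For large $k$, we have $\gamma>0$ on $G\cap\{\delta\leq\tau\leq A\}$.
\end{lemma}

\begin{proof}
Otherwise there is a limit with $\kappa_\infty>0$, $\alpha_\infty+\alpha_\infty'>0$ and $\gamma_\infty<0$. In this proof constants may depend on the limit and on $\Lambda$. Since $u$ is positive and superharmonic in $\R^n$, and $u/u(x)\geq1/2$ on a fixed fraction of $B_{r_0}$, the mean value inequality gives
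\begin{equation}\label{low}
u\geq u(x)/C_R\qquad\text{on the rescaled ball }B_R .
\end{equation}
If $\alpha_\infty>0$, then $\mu<\alpha_\infty/(n-2)$. So $1+\alpha_\infty U_\mu(re)$ reaches zero at a finite $r$, and the preceding segment lies in $\mathcal V_\mu$. This contradicts \eqref{low}.

Hence $\alpha_\infty=0$, $\alpha'_\infty>0$, $u(x)\to1$ and $\mu<0$. The function $1-\alpha'_\infty U_\mu$ tends to $+\infty$ at $z_0=-e/\mu$. Its positivity set is a ball centred at $z_0$ or the whole space. So $\hat\xi$ converges to it in measure on some ball $B(z_0,3r_1)$, with $r_1\leq1$. We shall show that $\hat\xi$ is bounded on $B(z_0,r_1)$ uniformly in $k$, which is a contradiction.

By \eqref{low} we have $u\simeq1$ on $B(z_0,3r_1)$. Moreover,
\[
u^3\D^2\xi=-E+\frac{|\D u|^2I+(n-4)\,\D u\otimes\D u}{n-2}\geq-E .
\]
Thus, at the points of this ball that correspond to $N$,
\begin{gather}
|\D\hat\xi|\simeq\hat P,\qquad|\D\hat P|\leq C|\hat E|,\qquad\D^2\hat\xi\geq-C|\hat E|\,I,\label{ode}\\
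C\hat f^2\geq\hat P^{\beta-2+2a}|\hat E|^2\big(\hat P^2+\hat\xi|\hat E|\big)^{-a}.\label{fl}
\end{gather}
Let $m$ be large. Take a noncritical $z\in B(z_0,2r_1)$ with $\hat\xi(z)\geq m$, and put $L=\max\{\hat\xi(z),\hat P(z)\}$. Consider a direction $\theta$ with
\begin{equation}\label{cheap}
\theta\cdot\D\hat\xi(z)\geq\tfrac12|\D\hat\xi(z)|,\qquad\int_0^{r_1}\hat f^{3/2}(z+r\theta)\,\rmd r\leq m^{1/6}.
\end{equation}
Follow the segment $z+r\theta$, $r\leq r_1$, as long as $\hat\xi>0$ and $\hat P\leq2L$. Critical points on it are isolated, by analyticity. On this portion $\hat\xi\leq CL$. So \eqref{fl} and $\beta>1/3$ give, for every $\eta>0$,
\[
|\hat E|\leq\eta L+C_\eta L^{3/4}\hat f^{3/2}.
\]
Hence $\int|\hat E|\,\rmd r\leq2\eta L$ if $m$ is large. For a small fixed $\eta$, \eqref{ode} now yields
\[
\hat P\leq3L/2,\qquad\pa_r\hat\xi\geq C^{-1}\hat P(z)-C\eta L\geq-\hat\xi(z)/2 .
\]
So we can follow the whole segment, and $\hat\xi\geq m/2$ on it.

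For $m\geq m_0$ and $k\geq k_0$, the set $\{\hat\xi\geq m/2\}$ has arbitrarily small measure in $B(z_0,3r_1)$, by convergence in measure. Therefore the second condition in \eqref{cheap} fails for at least half of the directions that satisfy the first. Integrating over $z$ and $\theta$, and using the regularity of $x$, we obtain
\[
m^{1/6}\,\big|\{\hat\xi\geq m\}\cap B(z_0,2r_1)\big|\leq C\int_{B(z_0,3r_1)}\hat f^{3/2}\leq C .
\]
Thus $\int_{B(z_0,2r_1)}\hat\xi^{1/12}\leq C$. But $\xi=1/u-1$ is nonnegative and subharmonic in $\R^n$. Such functions satisfy $\sup_{B_r}\xi^q\leq C_qr^{-n}\int_{B_{2r}}\xi^q$ for every $q>0$ \cite[Theorem 4.1]{HL}. This is the required bound.
\end{proof}

\begin{proposition}\label{prop:conc}
For every $A$, we have $\m(\{\tau\leq A\})=o(|\m|)$.
\end{proposition}

\begin{proof}
Fix $\Lambda$. If $\mu\geq\alpha_\infty/(n-2)$, then $\mathcal V_\mu$ contains the half-space $\{z\cdot e>0\}$. In each of two regimes, we compare the mass near $x$ with the much larger mass in this half-space.

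\emph{Step 1: small $\tau$.} Fix $R\geq1$, and let $\delta,\delta_1$ be small in terms of $R$ and $\Lambda$. For $x\in G_\delta:=G\cap\{\tau\leq\delta\}$, let $\mathcal T(x)$ be the set of points of $B(x+2R\rho(x)\nu(x),R\rho(x))$ that $\delta_1$-match $x$. When $\tau(x_k)\to0$, the limit has $\kappa_\infty=0$ and $\mu=\alpha_\infty/(n-2)$. So, for small $\delta$ and large $k$, the set $\mathcal T(x)$ fills half of that ball.

For $w\in N$, let $u_w$ be the multiple of $|\cdot-p_w|^{2-n}$ that has the same value and gradient as $u$ at $w$. Let $r_w$ be the radius at which $u_w=1$. For $u_w$, the function $P$ is constant and $\ell\simeq|\cdot-p_w|-r_w$.

Suppose $w\in\mathcal T(x)$. After rescaling, $u_w$ and the model of $x$ are close at $w$, and both nearly solve the unforced system in Step 1 of Lemma \ref{lem:comp}. Hence $u_w$, $1-u_w$, $|\D u_w|$ are comparable at $x$ to $u$, $1-u$, $|\D u|$. Also $y(w)\simeq y(x)$. Using \eqref{f}, we get
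\[
|x-w|\simeq\ell(w)\simeq R\,\ell(x),\qquad|x-p_w|-r_w\simeq\frac{\ell(w)}R,\qquad f(x)^2\simeq\frac{|w-p_w|^2}{|x-p_w|^2}f(w)^2 .
\]
Fix $w$. The points $x$ with $w\in\mathcal T(x)$ lie in a spherical shell about $p_w$ of thickness $C\ell(w)/R$. They lie within a solid angle $C(\ell(w)/|w-p_w|)^{n-1}$, and they satisfy $|x-p_w|\leq C|w-p_w|$. Since $n\geq3$, polar coordinates show that their $\m$-measure is at most $Cf(w)^2\ell(w)^n/R$. By Fubini's theorem,
\[
\m(G_\delta)\leq C\int_{G_\delta}\int_{\mathcal T(x)}\frac{\rmd w}{\ell(w)^n}\,\rmd\m(x)\leq\frac CR|\m| .
\]

\emph{Step 2: intermediate $\tau$.} Let $G'=G\cap\{\delta\leq\tau\leq A\}$ and fix a large $R'$. In this step constants depend on $\delta$ and $A$, but not on $R'$. By Lemma \ref{lem:sign}, every limit has $\mu\simeq\mu-\alpha_\infty/(n-2)\simeq1$. So on the half-space, $1+\alpha_\infty U_\mu\simeq1-\alpha'_\infty U_\mu\simeq1$ and $|Y_\mu|\simeq1+|z|$.

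For $x\in G'$, let $\mathcal T(x)$ be the set of $\delta_1$-matching points $w=x+\rho(x)z$ with $z\cdot e>0$ and $1<|z|<R'$. Here $\delta_1$ is small in terms of $\delta,A,R'$. Since $\beta\to\beta_0$ and $a\to0$, for large $k$ we have on $\mathcal T(x)$
\[
f(w)^2\simeq|z|^{-n}f(x)^2,\qquad\tau(w)\simeq|z|^{n-2}.
\]
In particular, $\m(\mathcal T(x))\geq C^{-1}f(x)^2\rho(x)^n\log R'$.

The point $q_w=w-\rho(x)\,nY(z)/\dv Y(z)$ depends only on $w$, because this expression is unchanged by the normalizations. For $w\in\mathcal T(x)$ it is close to the pole of the model. So
\[
|x-q_w|\leq C\rho(x),\qquad\rho(x)\simeq|w-q_w|\,\tau(w)^{-1/(n-2)}.
\]
Hence $\int_{\{x:\,w\in\mathcal T(x)\}}\rho(x)^{-n}\rmd x\leq C$ for every $w$. Fubini's theorem gives $\m(G')\leq C|\m|/\log R'$.

Letting $k\to\infty$ and then $R'\to\infty$, we find
\[
\limsup_{k\to\infty}\frac{\m(\{\tau\leq A\})}{|\m|}\leq C(n)\big(\Lambda^{-4/3}+R^{-1}\big).
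\]
Both $\Lambda$ and $R$ are arbitrary.
\end{proof}

It remains to improve the commutator estimate of Lemma \ref{lem:trunc}. The point is that $y$ is constant on each model.

\begin{proposition}\label{prop:comm}
We have $\mathcal E=o(a|\m|)$.
\end{proposition}

\begin{proof}
Fix $\Lambda$ and a small $\delta>0$. If $x_k\in G_k$ and $\tau(x_k)\to\infty$, then $\alpha_\infty=\alpha'_\infty=0$ and $|\mu|=(n(n-1))^{-1/2}$. In this case $\mathcal V_\mu$ is the complement of a half-line.

For a large $A$, let $G_A=G\cap\{\tau\geq A\}$. Fix $s,t$. To $x\in G_A\cap\Sigma_{s,t}$ associate the spherical shell
\[
O_x=\big\{x+\rho(x)z:\ 1/3\leq|Y_{h(0)}(z)|^{2-n}\,W(x)/s\leq3\big\}.
\]
Its radii are comparable to $\rho(x)\simeq\ell_0/\lambda(x)$. Let $Z_x(\delta)$ be the set of points of $O_x$ that $\delta$-match $x$. If $A$ and $k$ are large, independently of $s,t$, then $x\in Z_x(\delta)$ and $|O_x\setminus Z_x(\delta)|\leq\delta|O_x|$. We also take $A\geq\max\{1/\delta,\,64A_0\}$.

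Define $\phi_x$ by the formula for $\phi$, with $u$ replaced by the constant $u(x)$ and $\D u$ replaced by $|\D u(x)|\,\D U_{h(0)}(z)$. This is a smooth field supported in $O_x$, with $|\D\phi_x|\leq C\lambda(x)$. For any fixed $C_1$ and small $\delta$,
\begin{equation}\label{match}
|\D\phi-\D\phi_x|+|\lambda-\lambda(x)|\leq CC_1\delta\,\lambda(x)\qquad\text{on }Z_x(C_1\delta).
\end{equation}

A radial harmonic function is determined, with Lipschitz dependence, by its value, gradient and Hessian at any point of such a shell. So if $Z_x(\delta')$ meets $Z_{x'}(\delta')$, with $\delta'\geq\delta$, the two models and the two shells agree up to a relative error $C\delta'$. Choose a maximal family of points $x_i$ with pairwise disjoint sets $Z_{x_i}(\delta)$. It is finite, since $\rho$ is bounded below on $\Sigma_{s,t}$. For a suitable $C_1=C_1(n)$, the sets $Z_i=Z_{x_i}(C_1\delta)$ cover $G_A\cap\Sigma_{s,t}$. They are still disjoint. Indeed, if two of them met, their shells would almost coincide, and the sets $Z_{x_i}(\delta)$ that almost fill them would meet.

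Write $O_i,\phi_i,\lambda_i$ for $O_{x_i},\phi_{x_i},\lambda(x_i)$. Disjointness has two consequences. First,
\begin{equation}\label{pack}
\sum_i\lambda_i^{2-a}|O_i|\leq CJ .
\end{equation}
Second, at most $C$ shells with $\lambda_i$ in a given dyadic range contain a given point. So, for any subsets $O_i'\subset O_i$, summing a geometric series gives
\[
\Big(\sum_i\lambda_i1_{O_i'}\Big)^{2-a}\leq C\sum_i\lambda_i^{2-a}1_{O_i'} .
\]
Let $\phi'=\phi-\sum_i\phi_i$. Then
\[
\D\phi'=\D\phi\,1_{\R^n\setminus\bigcup Z_i}+\sum_i(\D\phi-\D\phi_i)1_{Z_i}-\sum_i\D\phi_i\,1_{O_i\setminus Z_i}.
\]
By \eqref{match}, \eqref{pack} and the choice of $A_0$,
\begin{equation}\label{rest}
e_0b_0\,I(\phi')\leq C\,\m(\Sigma_{s,t}\setminus G_A)+C\delta\,e_0b_0J .
\end{equation}

Since $\int T:\D\phi_i=0$, we have $\mathcal L(\phi_i)=\int(F(\lambda)-F(\lambda_i))\,T:\D\phi_i$. On $Z_i$ the integrand is at most $Ca\delta\lambda_i^{2-a}$ in modulus. On the rest of $O_i$ it is at most $Ca\lambda_i^{2-a}(1+\lambda/\lambda_i)^{5/4}$. Estimate \eqref{max} with $\mathcal O=\Sigma'_{s,t}$ gives $\int_{O_i}(\lambda/\lambda_i)^{4/3}\leq C\Lambda|O_i|$. H\"older's inequality and \eqref{pack} then yield
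\begin{equation}\label{shell}
\sum_i|\mathcal L(\phi_i)|\leq Ca\Lambda\delta^{1/16}J .
\end{equation}

Apply Lemma \ref{lem:trunc} to $\phi'$, insert \eqref{rest} and \eqref{shell} into \eqref{EL}, and integrate using \eqref{fub}. By Proposition \ref{prop:conc}, $\int(1+\tau)^{-1/4}\rmd\m$ and $\m(\{\tau<A\})$ are $o(|\m|)$. With Proposition \ref{prop:good} we obtain
\[
\limsup_{k\to\infty}\frac{\mathcal E}{a|\m|}\leq C\big(\eta+\eta^{-3}\Lambda^{-4/3}+\eta^{-3}\delta+\Lambda\delta^{1/16}\big).
\]
Let $\delta\to0$, then $\Lambda\to\infty$, then $\eta\to0$.
\end{proof}

\section{Rotational symmetry and a counterexample}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:main} (after Propositions \ref{prop:conc} and \ref{prop:comm})]
For $\beta\geq\beta_0$ the result is contained in \cite[Theorem 1.1 and Remark 1]{AM20}. For a sequence as in Section \ref{sec:blow}, Lemma \ref{lem:id} and the two propositions would give
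\[
0\geq\mathscr D_\beta(\Om)\geq\big(C^{-1}-o(1)\big)\,a\,|\m|>0
\]
for large $k$. So no such sequence exists. Hence there is $\ep_n\in(0,1/40]$ such that $\mathscr D_\beta>0$ for $\beta_0-\ep_n<\beta<\beta_0$, on every set considered in Section \ref{sec:ref} other than a ball.

Let \eqref{cond} hold with such a $\beta$. Put $\Om_c=\{u>c\}$ if $c<1$, and $\Om_1=\Om$. This is a smooth bounded open set. Its exterior $\{u<c\}$ is connected by the Maximum Principle, and its potential is $u/c$. Condition \eqref{cond} says that $\mathscr D_\beta(\Om_c)\leq0$, so $\Om_c$ is a ball. Then $u$ is radial outside $\Om_c$, and by analyticity in the whole exterior of $\Om$. Thus $\pa\Om$ is a sphere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function in the statement is continuous for all $\beta\geq0$, and it tends to $(n-2)^p|\mathbb S^{n-1}|{\rm Cap}(\Om)^{(n-1-p)/(n-2)}$ as $c\to0$ \cite[Section 1.1]{AM20}. At a regular value, its derivative is $(n-1)\beta c^{-\beta/\beta_0}$ times the integral in \eqref{cond}. By Theorem \ref{thm:main}, this is positive unless $\Om$ is a ball. The critical set of $u$ is compact, so there are finitely many critical values by the analytic Morse--Sard theorem \cite{SS}. This proves the monotonicity and the first inequality. The second follows from $\mathscr D_\beta(\Om)>0$ and H\"older's inequality.
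\end{proof}

The example for Theorem \ref{thm:ex} is a ball with a spherical cavity, joined to the exterior by a small opening.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
For small $\delta>0$, let $B=B(-e_n,1)$ and $B'=B(-(\frac12+\delta)e_n,\frac12)$. Near the origin, $B\setminus\overline{B'}$ is a wall of thickness about $\delta$. Drill through it a hole of radius $\delta$ around the $x_n$-axis, and round off the edges by removing a little more inside $B(0,4\delta)$. Call the result $\Om$. It is diffeomorphic to a ball and has connected exterior. Its boundary consists of
\[
\Gamma_0=\pa\Om\cap B(0,4\delta),\qquad\Gamma_1=\pa B\setminus B(0,4\delta),\qquad\Gamma_2=\pa B'\setminus B(0,4\delta).
\]
After dilation by $1/\delta$ the wall converges smoothly to a slab. So we can arrange that $|\HHH|\leq C/\delta$ on $\Gamma_0$ and $|\Gamma_0|\leq C\delta^{n-1}$.

Let $u_B$ be the potential of $B$. Then $u\leq u_B$ outside $B$, so $|\D u|\geq n-2$ on $\Gamma_1$. Hence $\Gamma_1$ gives a nonpositive contribution to $\mathscr D_\beta(\Om)$.

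The same comparison at infinity gives $\int_{\pa\Om}|\D u|\,\rmd\sigma\leq(n-2)|\pa B|$. Therefore
\[
\int_{\Gamma_0}|\D u|\,\rmd\sigma\leq(n-2)|\pa B\setminus\Gamma_1|\leq C\delta^{n-1}.
\]
By H\"older's inequality, $\Gamma_0$ contributes at most $C\delta^{n-2}$.

Finally, $1-u\geq1-u_B\geq\delta/C$ at $\delta e_n$. Harnack's inequality along the hole gives $1-u\geq\delta/C$ on a cap of $\pa B'$ of radius $\delta/2$. The Poisson formula in $B'$ then gives $1-u\geq C^{-1}\delta^n\operatorname{dist}(\cdot,\pa B')$ in $B'$. So $|\D u|\geq\delta^n/C$ on $\Gamma_2$, where $\HHH=-2(n-1)$. Altogether,
\[
\mathscr D_\beta(\Om)\leq C\delta^{n-2}-C^{-1}\delta^{n\beta}.
\]
This is negative for small $\delta$, since $n\beta<n-2$.
\end{proof}

\end{document}
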